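\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\wt}[1]{{\widetilde{#1}}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\bord}{\partial_\infty\wt M}
\newcommand{\normal}{\partial^1_{+}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\mbar}{\overline{m}_{\rm BM}}
\newcommand{\weakstar}{\overset{*}\rightharpoonup}

\title{Equidistribution of skinning measures \\
in negative curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be a negatively curved manifold whose Bowen-Margulis measure
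$m_{\rm BM}$ is finite and mixing. Parkkonen and Paulin proved that the
geodesic flow spreads the skinning measure of a locally convex subset
of $M$, if it is finite and nonzero, towards $m_{\rm BM}$. We give a
short proof of the general form of their theorem, by Fubini's theorem
and Fatou's lemma. It applies to every initial distribution of unit
vectors whose forward endpoints are absolutely continuous with respect
to the Patterson measure.
\end{abstract}

\section{Introduction}

Let $C$ be a nonempty proper locally convex subset, properly immersed
in a complete connected Riemannian manifold $M$ of negative curvature.
Flowing the outer unit normal vectors of $C$ for a time $t\geq 0$ gives
a subset $\Sigma_t$ of $T^1M$. It carries a natural measure, the {\em
skinning measure}, which is a weighted copy of the Patterson measure at
infinity (the definitions are recalled in Sections \ref{sec:geometry}
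and \ref{sec:measures}).

The purpose of this note is to give a simple proof of the main result
of Parkkonen and Paulin in \cite{PP}. Here is its basic case,
\cite[Theo.~1]{PP}. The full statement \cite[Theo.~19]{PP}, which allows
torsion, curvature unbounded from below, and measurable pieces of the
normal bundles of a family of convex sets, is contained in Theorem
\ref{theo:equid} of Section \ref{sec:equid}.

\begin{theo}[Parkkonen-Paulin]\label{theo:intro}
Suppose that $M$ is nonelementary, with pinched negative sectional
curvature, and that its Bowen-Margulis measure is finite and mixing. If
the skinning measure of $C$ is finite and nonzero, then the normalised
skinning measure on $\Sigma_t$ weak-star converges to the normalised
Bowen-Margulis measure as $t\to+\infty$.
\end{theo}

For spheres and horospheres, such results go back to Margulis
\cite{Mar}, Babillot \cite[Theo.~3]{Bab} and Roblin \cite{Rob}. For
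totally geodesic submanifolds in constant curvature, see Eskin and
McMullen \cite{EM} in finite volume, and Oh and Shah \cite{OS}, who
introduced skinning measures, in infinite volume. Broise-Alamichel,
Parkkonen and Paulin \cite[Chap.~10]{BPP} have extended the theorem to
Gibbs measures and to trees.

The usual strategy, due to Margulis, is to thicken $\Sigma_0$ in the
stable direction and to apply mixing. The work lies in the control of
the thickening. In \cite{PP}, it is built from balls for the
Hamenst\"adt distances. One shows that these balls shrink uniformly
(Lemma 3 there) and that they all have positive measure for some common
radius (Proposition 6 and Lemma 7). One then disintegrates the
Bowen-Margulis measure over the skinning measure (Proposition 8), in
order to construct and integrate suitable test functions (Lemma 17 and
Proposition 18). Babillot's method for horospheres (see also
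\cite[\S 2.3]{Bur}) uses small product boxes, a distortion estimate in
each of them, and a covering argument.

We keep Margulis's strategy, and observe that no such control is
needed. Given a normal vector $w$, we draw a new backward endpoint at
random in the {\em whole} boundary, according to the Patterson measure,
keeping the stable horosphere of $w$, and we flow for a small random
time. The resulting vector may be very far from $w$. But its law is
absolutely continuous with respect to the Bowen-Margulis measure, so
that mixing applies without any knowledge of the density. And its orbit
eventually stays close to that of $w$, which is enough for Fatou's
lemma, however long this takes. This is the whole proof of our main
tool, Proposition \ref{prop:main}, in which convex sets do not appear.
The joint use of asymptotic orbits and of Fubini's theorem is borrowed
from Hopf's argument for ergodicity \cite{Hop}.

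None of the above equidistribution results, and none of the lemmas of
\cite{PP}, is used. We do not address the two other results of
\cite{PP}, on the finiteness of skinning measures and on error terms.

\section{Geodesic flow and convex subsets}
\label{sec:geometry}

In this section and the next, we fix the notation and recall the
objects that occur in the main statement. We refer to \cite{BH,Rob} for
this standard material.

\medskip\noindent{\bf The geodesic flow.} Throughout, $\wt M$ is a
complete simply connected Riemannian manifold of sectional curvature at
most $-1$, with a base point $x_0$ and boundary at infinity $\bord$, and
$\Ga$ is a nonelementary discrete group of isometries of $\wt M$,
possibly with torsion. We write $p:T^1\wt M\to T^1M=\Ga\bs T^1\wt M$ for
the quotient map and $(g^t)_{t\in\RR}$ for the geodesic flow on both
spaces. A vector $v\in T^1\wt M$ defines a geodesic line
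$t\mapsto v(t)$, from $v_-\in\bord$ to $v_+\in\bord$.

Let $\beta_\xi(x,y)=\lim_{z\to\xi}\,(d(x,z)-d(y,z))$ be the Busemann
cocycle, and let
$$
\tau(v)=\beta_{v_+}(x_0,v(0))\,,\quad\text{so that}\quad
\tau(g^tv)=\tau(v)+t\;.
$$
The {\em Hopf coordinates} $v\mapsto (v_-,v_+,\tau(v))$ identify
$T^1\wt M$ homeomorphically with the set of triples
$(\xi,\zeta,r)\in\bord\times\bord\times\RR$ with $\xi\neq\zeta$. The
topology of $T^1\wt M$ is defined by the $\Ga$-invariant distance
$$
D(v,v')=\max\big\{d(v(0),v'(0)),\;d(v(1),v'(1))\big\}\;,
$$
which satisfies $D(g^sv,v)=|s|$. The next two facts are well known.

\begin{lemm}\label{lem:basic}
(i) If $v_+=v'_+$ and $\tau(v)=\tau(v')$, then $D(g^tv,g^tv')\to 0$ as
$t\to+\infty$.

\noindent(ii) If $\psi:T^1M\to\RR$ is continuous with compact support,
then $\psi\circ p$ is uniformly continuous for $D$.
\end{lemm}

\dem (i) The points $v(0)$ and $v'(0)$ lie on the same horosphere
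centred at $v_+$. Hence, for $t\geq 0$,
$$
\sinh\tfrac12\, d(v(t),v'(t))\leq e^{-t}\,\sinh\tfrac12\, d(v(0),v'(0))\;.
$$
Indeed, this is an equality in the real hyperbolic plane, and the
general case follows by comparison in the triangle with vertices
$v(0),v'(0),v(T)$, letting $T\to+\infty$.

(ii) Otherwise, there are $v_n,v'_n$ with $D(v_n,v'_n)\to 0$ and
$|\psi(pv_n)-\psi(pv'_n)|$ bounded away from $0$. By symmetry, we may
assume that $pv_n$ is in the support of $\psi$. After translating each
pair by an element of $\Ga$ and extracting, both sequences converge to
the same vector. This contradicts the continuity of $\psi$. \cqfd

\medskip\noindent{\bf Convex subsets.} Let $C$ be a nonempty proper
closed convex subset of $\wt M$, with set of points at infinity
$\partial_\infty C$. For $\xi\in\bord-\partial_\infty C$, the function
$\beta_\xi(\cdot,x_0)$ reaches its minimum on $C$ at a single point
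$P_C(\xi)$. The {\em outer unit normal bundle} of $C$ is
$$
\normal C=\{w\in T^1\wt M\;:\;w_+\notin\partial_\infty C,\;\;
w(0)=P_C(w_+)\}\;,
$$
and $w\mapsto w_+$ maps it homeomorphically onto
$\bord-\partial_\infty C$.

For $t\geq 0$, the closed $t$-neighbourhood $\N_tC$ of $C$ is convex,
with the same points at infinity as $C$. If $w\in\normal C$, the
$1$-Lipschitz function $\beta_{w_+}(\cdot,x_0)$ drops by exactly $t$
from $w(0)$ to $w(t)$, so that $w(t)$ minimises it on $\N_tC$. Thus
\begin{equation}\label{eq:flownormal}
\normal\N_tC=g^t\,\normal C\;.
\end{equation}

\section{Bowen-Margulis and skinning measures}
\label{sec:measures}

From now on, the critical exponent $\delta$ of $\Ga$, that is, the
abscissa of convergence of $\sum_{\ga\in\Ga}e^{-s\,d(x_0,\ga x_0)}$, is
assumed to be finite. The total mass of a measure $\lambda$ is written
$\|\lambda\|$.

\medskip\noindent{\bf Induced measures.} A locally finite
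$\Ga$-invariant measure $\wt\lambda$ on $T^1\wt M$ {\em induces} a
measure $\lambda$ on $T^1M$ (see for instance \cite[\S 2.6]{PPS}),
characterised by
$$
\int_{T^1\wt M} f\;d\wt\lambda=
\int_{T^1M}\;\sum_{\ga\in\Ga}f(\ga v)\;d\lambda(\Ga v)
$$
for all Borel functions $f\geq 0$. Since $\Ga$ commutes with the flow,
$(g^t)_*\wt\lambda$ induces $(g^t)_*\lambda$. Fix a Borel function
$\chi>0$ on $T^1\wt M$ with $\sum_{\ga\in\Ga}\chi\circ\ga=1$, for
instance the quotient of $v\mapsto e^{-(\delta+1)\,d(x_0,v(0))}$ by the
sum of its translates under $\Ga$. Taking for $f$ the product of $\chi$
and a $\Ga$-invariant function gives
\begin{equation}\label{eq:induced}
\lambda=p_*(\chi\,\wt\lambda)\;.
\end{equation}

\medskip\noindent{\bf The Bowen-Margulis measure.} Let
$(\mu_x)_{x\in\wt M}$ be a {\em Patterson density} of dimension
$\delta$: these are finite measures on $\bord$, whose support is the
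(infinite) limit set of $\Ga$, such that $\ga_*\mu_x=\mu_{\ga x}$ and
$d\mu_x(\xi)=e^{-\delta\beta_\xi(x,y)}\,d\mu_y(\xi)$ for all
$\ga\in\Ga$ and $x,y\in\wt M$. Let $\mu=\mu_{x_0}$. The measure
\begin{equation}\label{eq:BM}
d\wt m_{\rm BM}(v)=
e^{\delta(\beta_{v_-}(x_0,\,v(0))+\beta_{v_+}(x_0,\,v(0)))}\;
d\mu(v_-)\,d\mu(v_+)\,d\tau
\end{equation}
is invariant under $\Ga$ and under the flow, and it induces the {\em
Bowen-Margulis measure} $m_{\rm BM}$ on $T^1M$. (The time coordinate of
\cite{PP} differs from $\tau$ by a function of $(v_-,v_+)$, hence gives
the same measure.) All we shall use about the density in Equation
\eqref{eq:BM} is that it is positive.

When $m_{\rm BM}$ is finite, let $\mbar=m_{\rm BM}/\|m_{\rm BM}\|$. It
is {\em mixing} if
\begin{equation}\label{eq:mixing}
\lim_{t\to+\infty}\int\phi\;\;\psi\circ g^t\;d\mbar=
\int\phi\;d\mbar\int\psi\;d\mbar
\end{equation}
for all square integrable $\phi$ and $\psi$. By truncating $\phi$, this
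then also holds when $\phi$ is integrable and $\psi$ is bounded.

\medskip\noindent{\bf Skinning measures.} The following definitions are
those of \cite[\S 3]{PP}. For $C$ as in Section \ref{sec:geometry}, the
{\em skinning measure} of $C$ is the measure on $T^1\wt M$, carried by
$\normal C$, given in the parametrisation $w\mapsto w_+$ by
\begin{equation}\label{eq:skin}
d\wt\sigma_C(w)=e^{\delta\,\tau(w)}\;d\mu(w_+)\;.
\end{equation}
By the two properties of a Patterson density, it does not depend on
$x_0$, and $\ga_*\wt\sigma_C=\wt\sigma_{\ga C}$ for $\ga\in\Ga$.
Equation \eqref{eq:flownormal} and the relation $\tau\circ g^t=\tau+t$
give $\wt\sigma_{\N_tC}=e^{\delta t}\,(g^t)_*\wt\sigma_C$.

Let $I$ be a set on which $\Ga$ acts. A family $(A_i)_{i\in I}$ of
subsets of $\wt M$ or $T^1\wt M$ is {\em equivariant} if
$A_{\ga i}=\ga A_i$ for all $\ga$ and $i$. We then write $i\sim j$ when
$j\in\Ga i$ and $A_i=A_j$. The family is {\em locally finite} if each
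compact set meets $A_i$ for only finitely many classes of indices $i$.

Let $(C_i)_{i\in I}$ be an equivariant family of nonempty proper closed
convex subsets of $\wt M$, and let $\Omega=(\Omega_i)_{i\in I}$ be a
locally finite equivariant family of measurable subsets
$\Omega_i\subset\normal C_i$. With $\sim$ the relation defined by
$\Omega$, the measure
\begin{equation}\label{eq:skinfamily}
\wt\sigma_\Omega=\sum_{i\in I/\sim}\wt\sigma_{C_i}|_{\Omega_i}
\end{equation}
is locally finite and $\Ga$-invariant, and we denote by $\sigma_\Omega$
the measure it induces on $T^1M$. For $t\geq 0$, the sets
$g^t\Omega_i\subset\normal\N_tC_i$ form a family $g^t\Omega$ of the same
kind, with the same relation $\sim$. Summing over $I/\!\sim$ and passing
to the quotient, we get
\begin{equation}\label{eq:scaling}
\sigma_{g^t\Omega}=e^{\delta t}\,(g^t)_*\sigma_\Omega\;.
\end{equation}

\section{Equidistribution of skinning measures}
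\label{sec:equid}

We keep the notation of Sections \ref{sec:geometry} and
\ref{sec:measures}. We first show that a condition on the forward
endpoints alone forces a measure to equidistribute.

\begin{prop}\label{prop:main}
Assume that $m_{\rm BM}$ is finite and mixing. Let $\nu$ be a Borel
probability measure on $T^1\wt M$ whose image under $w\mapsto w_+$ is
absolutely continuous with respect to $\mu$. Then
$(g^t)_*\,p_*\nu\weakstar\mbar$ as $t\to+\infty$.
\end{prop}

\dem Let $\psi:T^1M\to\RR$ be continuous with compact support, let
$\Psi=\psi\circ p$ and let $\epsilon>0$. By Lemma \ref{lem:basic} (ii),
there is $\eta>0$ such that $|\Psi(v)-\Psi(v')|\leq\epsilon$ whenever
$D(v,v')\leq 2\eta$.

On the set of triples $(w,\xi,s)\in T^1\wt M\times\bord\times[0,\eta]$
with $\xi\neq w_+$, consider the measure
$$
d\PP(w,\xi,s)=d\nu(w)\;\frac{d\mu(\xi)}{\mu(\bord-\{w_+\})}\;
\frac{ds}{\eta}\;.
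$$
The middle denominator is positive, since the support of $\mu$ is not a
single point. Thus $\PP$ is a probability measure, under which $w$ has
law $\nu$. Define a vector $V=V(w,\xi,s)\in T^1\wt M$ by its Hopf
coordinates:
$$
V=(\xi,\;w_+,\;\tau(w)+s)\;.
$$

\smallskip\noindent{\it Step 1: The vector $V$ equidistributes.} Let $A$
be a Borel set with $\wt m_{\rm BM}(A)=0$. By Equation \eqref{eq:BM} and
Fubini's theorem, the slice
$$
A_\zeta=\{(\xi,r)\;:\;(\xi,\zeta,r)\in A\}
$$
is $\mu\otimes\Leb$-null for $\mu$-almost every $\zeta$, where $\Leb$ is
the Lebesgue measure. By the assumption on $\nu$, the slice $A_{w_+}$ is
therefore null for $\nu$-almost every $w$. Now $V\in A$ means that
$(\xi,\tau(w)+s)\in A_{w_+}$, and $\Leb$ is invariant under
translations. Integrating first in $(\xi,s)$ gives $\PP(V\in A)=0$.

By Equation \eqref{eq:induced} and since $\chi>0$, the preimage by $p$
of an $m_{\rm BM}$-null set is $\wt m_{\rm BM}$-null. Hence the law of
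$p(V)$ is absolutely continuous with respect to $\mbar$. Its
Radon-Nikodym derivative $\phi$ has integral $1$, and Equation
\eqref{eq:mixing} yields
\begin{equation}\label{eq:stepone}
\int\Psi(g^tV)\;d\PP=\int\phi\;\;\psi\circ g^t\;d\mbar
\;\underset{t\to+\infty}{\longrightarrow}\;\int\psi\;d\mbar\;.
\end{equation}

\smallskip\noindent{\it Step 2: The vector $w$ follows $V$.} Fix
$(w,\xi,s)$. The vectors $V$ and $g^sw$ have the same last two Hopf
coordinates. By Lemma \ref{lem:basic} (i), for all large enough $t$
(depending on the triple), we have
$$
D(g^tV,g^tw)\leq D(g^tV,g^{t+s}w)+s\leq 2\eta\;,
$$
so that $|\Psi(g^tV)-\Psi(g^tw)|\leq\epsilon$. As $\Psi$ is bounded,
Fatou's lemma, applied along any sequence of times tending to
$+\infty$, gives
\begin{equation}\label{eq:steptwo}
\limsup_{t\to+\infty}\int\big|\Psi(g^tV)-\Psi(g^tw)\big|\;d\PP
\leq\epsilon\;.
\end{equation}

Since $w$ has law $\nu$, Equations \eqref{eq:stepone} and
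\eqref{eq:steptwo} imply that
$$
\limsup_{t\to+\infty}\;\Big|\int\Psi\circ g^t\;d\nu-
\int\psi\;d\mbar\Big|\leq\epsilon\;.
$$
The left hand side does not depend on $\epsilon$, hence it vanishes.
\cqfd

\medskip The theorem of Parkkonen and Paulin is a special case. Their
statement \cite[Theo.~19]{PP} also requires that
$\wt\sigma_{C_i}(\partial\Omega_i)=0$ for every $i$, which we do not
need.

\begin{theo}\label{theo:equid}
Let $\Ga$ be a nonelementary discrete group of isometries, with finite
critical exponent, of a complete simply connected Riemannian manifold
$\wt M$ of sectional curvature at most $-1$, and suppose that
$m_{\rm BM}$ is finite and mixing. Consider an equivariant family
$(C_i)_{i\in I}$ of nonempty proper closed convex subsets of $\wt M$,
and a locally finite equivariant family $\Omega$ of measurable subsets
$\Omega_i\subset\normal C_i$. If $0<\|\sigma_\Omega\|<+\infty$, then
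$$
\frac{\sigma_{g^t\Omega}}{\|\sigma_{g^t\Omega}\|}\;\weakstar\;
\frac{m_{\rm BM}}{\|m_{\rm BM}\|}\qquad\text{as } t\to+\infty\;.
$$
\end{theo}

\dem Let $\nu=\chi\,\wt\sigma_\Omega/\|\sigma_\Omega\|$. By Equation
\eqref{eq:induced}, we have $p_*\nu=\sigma_\Omega/\|\sigma_\Omega\|$.
Hence $\nu$ is a probability measure and, by Equation
\eqref{eq:scaling},
$$
\frac{\sigma_{g^t\Omega}}{\|\sigma_{g^t\Omega}\|}=(g^t)_*\,p_*\nu\;.
$$
If $N$ is a $\mu$-null Borel subset of $\bord$, then $\{w: w_+\in N\}$
is null for every $\wt\sigma_{C_i}$ by Equation \eqref{eq:skin}, hence
for $\nu$ by Equation \eqref{eq:skinfamily}. Therefore Proposition
\ref{prop:main} applies. \cqfd

\medskip\noindent{\bf Remarks.} (1) The same proof shows that
$(g^t)_*(f\sigma_\Omega)\weakstar\mbar$ for every Borel function
$f\geq 0$ on $T^1M$ with $\int f\,d\sigma_\Omega=1$, even when
$\sigma_\Omega$ is infinite: take
$\nu=(f\circ p)\,\chi\,\wt\sigma_\Omega$.

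(2) Let $m$ be a flow-invariant mixing probability measure on $T^1M$,
induced by a measure equivalent to $d\mu^-(v_-)\,d\mu^+(v_+)\,d\tau$,
where $\mu^-$ and $\mu^+$ are finite measures with infinite support.
Proposition \ref{prop:main} remains true with $m$ and $\mu^+$ in place
of $\mbar$ and $\mu$: in its proof, draw $\xi$ according to $\mu^-$.
This covers the finite mixing Gibbs measures of \cite{PPS}, whose
skinning measures are studied in \cite{BPP}.

\medskip It remains to deduce the statement given in the introduction.

\medskip\noindent{\bf Proof of Theorem \ref{theo:intro}. } Rescale the
metric so that the curvature is at most $-1$, and write
$M=\Ga\bs\wt M$, with $\wt M$ a universal cover. The lower bound on the
curvature makes $\delta$ finite. By the definition of a properly
immersed locally convex subset, the closures of the lifts to $\wt M$ of
the components of $C$ form a locally finite equivariant family
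$(C_i)_{i\in I}$ of nonempty proper closed convex sets. The family
$\Omega=(\normal C_i)_{i\in I}$ is then equivariant and locally finite,
and the skinning measure on $\Sigma_t$ is $\sigma_{g^t\Omega}$. We
conclude by Theorem \ref{theo:equid}. \cqfd

\end{document}
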